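\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\st}{\mathsf t}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\ep}{\epsilon}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

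\title{The Elliptic Algebra $U_{q,p}(\gh)$\\ and its Free Field Realization at Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a free boson realization of the elliptic algebra $U_{q,p}(\gh)$, and of the quantum affine algebra $U_q(\gh)$, for every simple Lie algebra $\g$ and every level $k$. It uses $\dim\g$ bosons, and each current is a finite sum of normally ordered fields. Realizations at arbitrary level were previously known in type $A$. For every highest weight, the Fock module contains an explicitly defined submodule with the character of the Verma module. Away from the critical level we also construct the screening currents.
\end{abstract}

\section{Introduction}

A free field realization reduces the study of a current algebra to Wick's theorem. For affine Lie algebras such a realization exists in full generality. Wakimoto \cite{W} found it for $\widehat{sl}_2$, and Feigin and Frenkel \cite{FF} extended it to every simple Lie algebra $\g$ and every level $k$. It involves $\dim\g$ free fields, its Fock modules have the characters of Verma modules, and it comes with screening currents.

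The deformed theory has had a smaller range. The algebra $U_q(\widehat{sl}_2)$ was bosonized in \cite{Ma,Sh}, and $U_q(\widehat{sl}_n)$ by Awata, Odake and Shiraishi \cite{AOS}. Konno \cite{K} introduced the elliptic algebra $U_{q,p}(\widehat{sl}_2)$ in connection with the fusion RSOS models and realized it by three bosons at level $k\ne0,-2$ \cite[Theorem 4.1]{K}. Jimbo, Konno, Odake and Shiraishi \cite{JKOS} defined $U_{q,p}(\gh)$ for all $\g$ and showed that its currents are obtained by dressing those of $U_q(\gh)$. This led to realizations of $U_{q,p}(\widehat{sl}_n)$ \cite{CD,Ko1}. There are also versions for $sl(m|n)$ \cite{Ko2}, and type $A$ realizations have recently been recast in terms of chiral cluster seeds \cite{BBF}. Outside type $A$, the realizations known to us exist only at special levels; see for example \cite{FJ,JKM,FKO}.

In this paper we remove the restriction on the type. For every simple $\g$ we prove the following.
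\begin{enumerate}
\item At every level $k$, including $0$ and the critical level $-h^\vee$, the algebras $U_q(\gh)$ and $U_{q,p}(\gh)$ are realized by $\dim\g$ bosons (Theorem \ref{main}).
\item For every highest weight, the Fock module contains a $q$-Wakimoto module with the character of the Verma module (Theorem \ref{wak}).
\item If $q^{k+h^\vee}$ is not a root of unity, there are screening currents, one for each simple root (Theorem \ref{scr}).
\end{enumerate}

The type $A$ formulae were checked term by term. We use a uniform argument in two steps.
\begin{enumerate}
\item We attach a vertex operator to each letter of a reduced word for the longest Weyl group element, followed by its reverse. The current $x_i^+(z)$ is the sum over the letters $i$.
\item We build $x_i^-(z)$ from ratios of matrix elements in fundamental modules of the quantum loop algebra. The commutator with $x_j^+$ then follows from the relations in those modules. The quadratic and Serre relations follow because very few operators commute with all the $x_j^+$.
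\end{enumerate}

Several ideas come from the finite type theory. The first step is a current version of Feigin's homomorphism \cite{Ber}, and the ratios in the second step are modelled on those of Berenstein and Zelevinsky \cite{BZ}. The splitting into two halves follows Kashaev's embedding of a Drinfeld double into two Heisenberg doubles \cite{Ka} and the cluster realization of $U_q(\g)$ \cite{SS,Ip,GS}, where the halves are two triangles glued around a puncture. We also use Drinfeld's current coproduct, the Feigin--Odesskii shuffle algebra \cite{En,NT}, and fused currents \cite{DK}.

Section 2 collects the facts that we need on $U_q(\gh)$, and Section 3 recalls $U_{q,p}(\gh)$. The realization is constructed in Section 4. Section 5 treats the Wakimoto modules and the screening currents. Section 6 lists what remains open.

\section{The Quantum Affine Algebra}

\subsection{Drinfeld currents}

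Let $\g$ have simple roots $\alpha_i$, fundamental weights $\varpi_i$ and simple reflections $\sigma_i$ $(i\in I)$. Let $w_0$ be the longest element of the Weyl group and $N$ its length, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. Long roots have square length $2$. Fix $0<|q|<1$ and a value of $\log q$. Put
\[
b_{ij}=(\alpha_i,\alpha_j),\quad q_i=q^{b_{ii}/2},\quad \ep_i=q_i-q_i^{-1},\quad C=q^k,\quad \delta(z)=\sum_{n\in\Z}z^n,
\]
\[
\omega_{ij}(x)=\frac{q^{-b_{ij}/2}x-q^{b_{ij}/2}}{x-1},\qquad
g_{ij}(x)=\frac{\omega_{ij}(1/x)}{\omega_{ij}(x)}=\frac{q^{b_{ij}}x-1}{x-q^{b_{ij}}}.
\]
Note that $g_{ij}(1/x)=g_{ij}(x)^{-1}$. For a rational function of $w$, the symbol $\Disc$ denotes its expansion at $w=\infty$ minus its expansion at $w=0$.

At level $k$ the algebra $U_q(\gh)$ \cite{Dr} has currents $x_i^\pm(z)=\sum_n x^\pm_{i,n}z^{-n}$ and $K_i^\pm(z)$. The latter are power series in $z^{\mp1}$ with mutually inverse constant terms, and those with the same sign commute. The relations are
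\begin{gather}
K_i^+(z)K_j^-(w)=\frac{g_{ij}(z/w)}{g_{ij}(C^{-2}z/w)}K_j^-(w)K_i^+(z),\label{KK}\\
K_i^\pm(z)x_j^+(w)=g_{ij}(z/w)\,x_j^+(w)K_i^\pm(z),\label{Kxp}\\
K_i^\pm(z)x_j^-(w)=g_{ij}(C^{\mp1}z/w)^{-1}x_j^-(w)K_i^\pm(z),\label{Kxm}\\
[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{\ep_i}\bigl(\delta(C^{-1}z/w)K_i^+(z)-\delta(Cz/w)K_i^-(z)\bigr),\label{xx}\\
(z-q^{\pm b_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\pm b_{ij}}z-w)x_j^\pm(w)x_i^\pm(z),\label{quad}\\
\Sym_z\sum_{s=0}^{n}(-1)^s{n\brack s}_{q_i}x_i^\pm(z_1)\cdots x_i^\pm(z_s)x_j^\pm(w)x_i^\pm(z_{s+1})\cdots x_i^\pm(z_n)=0.\label{serre}
\end{gather}
In \eqref{serre}, $i\ne j$ and $n=1-2b_{ij}/b_{ii}$. Rational functions are expanded in the same direction as $K_i^\pm(z)$. The usual Cartan currents are $\psi_i^\pm(z)=K_i^\pm(C^{\pm1/2}z)$.

\subsection{The shuffle algebra}

Let $\cA$ be the free algebra on symbols $y_{i,n}$ $(i\in I,\ n\in\Z)$, where $y_{i,n}$ has weight $\alpha_i$. For a word $\mathbf j=(j_1,\dots,j_m)$ define $y_{\mathbf j}[\phi]$, linearly in the Laurent polynomial $\phi$, by $y_{\mathbf j}[t_1^{n_1}\cdots t_m^{n_m}]=y_{j_1,n_1}\cdots y_{j_m,n_m}$. Give $t_a$ the colour $j_a$ and put
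\[
\Upsilon(y_{\mathbf j}[\phi])=\Sym\Bigl(\phi\prod_{a<b}\omega_{j_aj_b}(t_a/t_b)\Bigr).
\]
Here $\Sym$ is the sum over all colour preserving identifications of the $t_a$ with a fixed set of coloured variables. The kernel $\cJ$ of $\Upsilon$ is an ideal, and $\cS=\cA/\cJ$ is the shuffle algebra. The product of $F,G\in\cS$ is the sum of $F(t_A)G(t_B)\prod_{a\in A,b\in B}\omega_{j_aj_b}(t_a/t_b)$ over the splittings $A\sqcup B$ of the variables. We use three standard facts \cite{En,NT}.
\begin{itemize}
\item[(S1)] $\cJ$ contains the relations \eqref{quad}, \eqref{serre} for $x^-$. With $q$ replaced by $q^{-1}$, it contains those for $x^+$.
\item[(S2)] In weight $n\alpha_i$, the ideal $\cJ$ is spanned by consequences of \eqref{quad}, and $\cS_{n\alpha_i}=\C[t_1^{\pm1},\dots,t_n^{\pm1}]^{S_n}$. (Ordered monomials go to nonzero multiples of Hall--Littlewood polynomials.)
\item[(S3)] $\cJ$ is stable under multiplication of $\phi$ by colour symmetric Laurent polynomials.
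\end{itemize}
We say that currents $y_i(z)$ \emph{satisfy $\cJ$} if $T(y)=0$ for all $T\in\cJ$. Define
\[
\partial^\pm_{j,w}\,y_{\mathbf j}[\phi]=\sum_{b:\,j_b=j}y_{\mathbf j\setminus b}\Bigl[\phi|_{t_b=w}\prod_{a>b}g_{j_aj}(t_a/w)\Bigr],
\]
expanded in powers of $w^{\mp1}$. Directly from the definitions,
\begin{equation}\label{der}
\Upsilon(\partial^\pm_{j,w}T)=\Upsilon(T)(t,w)\Big/\prod_a\omega_{j_aj}(t_a/w).
\end{equation}
In particular $\partial^\pm_{j,w}$ preserves $\cJ$. The next lemma is a form of Drinfeld's coproduct.

\begin{lem}\label{sum}
Let $y_i'(z)$ and $y_i''(z)$ be normally ordered fields on a Fock space, each family satisfying $\cJ$. Suppose that the annihilation operators in $y'$ commute with $y''$, and that $y_j''(w)y_i'(z)=g_{ij}(z/w)y_i'(z)y_j''(w)$, expanded in $z/w$. Then $y'+y''$ satisfies $\cJ$.
\end{lem}

\begin{proof}
Move every $y'$ to the left. This gives $T(y'+y'')=\sum T_{(1)}(y')T_{(2)}(y'')$, where for $T=y_{\mathbf j}[\phi]$
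\[
\sum T_{(1)}\otimes T_{(2)}=\sum_{A\sqcup B}(y_{\mathbf j_A}\otimes y_{\mathbf j_B})\Bigl[\phi\prod_{a\in A,\,b\in B,\,b<a}g_{j_aj_b}(t_a/t_b)\Bigr].
\]
The sum is finite on each vector by the first hypothesis. Its image under $\Upsilon\otimes\Upsilon$ is the expansion of $\Upsilon(T)/\prod_{a\in A,b\in B}\omega_{j_aj_b}(t_a/t_b)$. So for $T\in\cJ$ each bihomogeneous component lies in $\cJ\otimes\cA+\cA\otimes\cJ$.
\end{proof}

\subsection{Fundamental modules}

In this subsection $C=1$. The matrices $(q^{nb_{ij}}-q^{-nb_{ij}})_{i,j\in I}$, $n\ne0$, are invertible. Hence there are combinations $H_{j,n}$ of the modes of $\log K^\pm$ with $[H_{j,n},x^-_{i,m}]=\delta_{ij}x^-_{i,m+n}$. We define $H_{j,0}$ with the same property by the weight grading.

Let $M_i$ be the finite dimensional simple module with a highest vector $m$ of weight $\varpi_i$ on which $K_j^\pm(w)$ acts by $\Psi_j(w)=\omega_{ii}(1/w)^{\delta_{ij}}$ \cite{CP}. Its extremal weight spaces are one dimensional. With $m'=x^-_{i,0}m$ we have
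\begin{equation}\label{top}
x_j^-(z)m=\delta_{ij}\delta(z)m',\quad x_j^+(w)m'=\delta_{ij}\delta(w)m,\quad K_j^\pm(w)m'=g_{ij}(1/w)\Psi_j(w)m'.
\end{equation}
Let $m^*$ be the functional dual to the lowest weight vector. By \cite[Lemma 6.8]{FM}, $K_j^\pm(w)$ acts on that vector by
\begin{equation}\label{low}
\Psi_j^{\rm low}(w)=\Psi_{j^*}(q^{-h^\vee}w)^{-1}.
\end{equation}
Let $\widetilde M_i$ be $M_{i^*}$ with its spectral parameter shifted so that
\begin{equation}\label{bot}
m^*x_j^-(z)=\delta_{ij}\delta(z)m'^*,\qquad m'^*x_j^+(w)=\delta_{ij}\delta(w)m^*,\qquad m'^*=m^*x^-_{i,0}.
\end{equation}
We call the $M_i$ and their shifts fundamental modules.

Let $\cA$ act through $x^-$. Then \eqref{Kxm} and \eqref{xx} give
\begin{equation}\label{comm}
\ep_j[x_j^+(w),T]=(\partial^+_{j,w}T)K_j^+(w)-(\partial^-_{j,w}T)K_j^-(w).
\end{equation}
By induction on the weight, $Tm$ is a singular vector for every $T\in\cJ$, and so vanishes. Since $m$ generates the module over $\cA$, the algebra $\cS$ acts on every fundamental module.

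\section{The Elliptic Algebra $U_{q,p}(\gh)$}

Let $p=q^{2r}$ and $p^*=pq^{-2k}$ lie in the unit disc, and write $(x;p)=\prod_{n\ge0}(1-xp^n)$. The algebra $U_{q,p}(\gh)$ is defined in \cite{K} for $sl_2$ and in \cite[Appendix A]{JKOS} in general. A full presentation is given in \cite[Definition 2.1]{FKO}. It has dynamical variables $P_i$ and currents $E_i,F_i,H_i^\pm$ with
\begin{gather*}
z\frac{(q^{b_{ij}}w/z;p^*)}{(p^*q^{-b_{ij}}w/z;p^*)}E_i(z)E_j(w)=-w\frac{(q^{b_{ij}}z/w;p^*)}{(p^*q^{-b_{ij}}z/w;p^*)}E_j(w)E_i(z),\\
z\frac{(q^{-b_{ij}}w/z;p)}{(pq^{b_{ij}}w/z;p)}F_i(z)F_j(w)=-w\frac{(q^{-b_{ij}}z/w;p)}{(pq^{b_{ij}}z/w;p)}F_j(w)F_i(z),\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{\ep_i}\bigl(\delta(C^{-1}z/w)H_i^+(z)-\delta(Cz/w)H_i^-(z)\bigr).
\end{gather*}
There are also relations with the Cartan currents and elliptic Serre relations. We need only the following result, which we state in the normalization of Section 2. Let $\widehat K_i^\pm(z)$ be $K_i^\pm(z)$ divided by its constant term, and put
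\[
u_i^+(z)=\prod_{n\ge1}\widehat K_i^-(p^{*n}z),\qquad u_i^-(z)=\prod_{n\ge1}\widehat K_i^+(Cp^{-n}z).
\]

\begin{prop}[\cite{JKOS}]\label{dress}
Take a $U_q(\gh)$-module of level $k$, graded by $\Z_{\ge0}$ so that $n$-th modes lower the degree by $n$. Tensor it with a module for $P_i,e^{\pm Q_i}$, where $[P_i,Q_j]=b_{ij}$. Then $U_{q,p}(\gh)$ acts by
\begin{equation}\label{ell}
\begin{gathered}
E_i(z)=u_i^+(z)x_i^+(z)e^{-Q_i},\qquad F_i(z)=x_i^-(z)u_i^-(z),\\
H_i^\pm(z)=u_i^+(z)K_i^\pm(z)u_i^-(C^{\mp1}z)e^{-Q_i}.
\end{gathered}
\end{equation}
\end{prop}

\begin{rem}
The theta function form of the relations in \cite{K} is obtained by multiplying these currents by fractional powers of $z$. The current $k(z)$ of \cite{K} is an exponential in the modes of $\log K^\pm$ times a zero mode factor. See \cite[Section 3]{JKOS}.
\end{rem}

\section{Free Field Realization of $U_{q,p}(\gh)$ at Level $k$}

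\subsection{The functions $Y_i$ and $\widetilde Y_i$}

Fix a reduced word $(i_1,\dots,i_N)$ for $w_0$. For $v\in\C[t^{\pm1}]$ let $X_i^{(n)}(v)\in\cS_{n\alpha_i}$ be the polynomial $v(t_1)\cdots v(t_n)$, and let $X_i(v)=\sum_{n\ge0}X_i^{(n)}(v)$. For an $N$-tuple $v=(v_1,\dots,v_N)$ put
\[
X(v)=X_{i_N}(v_N)\cdots X_{i_1}(v_1).
\]
This is a finite sum on a fundamental module $M$.

\begin{lem}\label{jet}
{\rm(i)} There is a polynomial $\pi$ such that the action of $X_i(v)$ on $M$ is a polynomial function of the class of $v$ in the finite dimensional algebra $R=\C[t^{\pm1}]/(\pi)$.

{\rm(ii)} Let $u,u'\in M$ be nonzero vectors of extremal weights $\mu,\sigma_i\mu$, where $n=\langle\mu,\alpha_i^\vee\rangle\ge0$. Then $X_i^{(n)}(v)u=c_0\,v(c_1)\cdots v(c_n)u'$ with $c_0,\dots,c_n\in\C^\times$.
\end{lem}

\begin{proof}
The operators $\operatorname{ad}H_{i,l}$ act on $\cS_{n\alpha_i}$ as multiplication by the power sums, which generate this ring. So the elements acting as zero on $M$ form an ideal $\mathfrak a$ of finite codimension. The ideal generated by $\mathfrak a$ in $\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ also has finite codimension. It therefore contains $\pi(t_1),\dots,\pi(t_n)$ for some $\pi\ne0$. Averaging over $S_n$ shows that every symmetric element of $(\pi(t_1),\dots,\pi(t_n))$ lies in $\mathfrak a$. This proves (i).

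The vectors $u,u'$ are eigenvectors of all $H_{i,l}$. So the coefficient of $u'$ in $Fu$ is a multiple of a character of the ring $\cS_{n\alpha_i}$, that is, of an evaluation of $F$. It is nonzero because $(x^-_{i,0})^nu\ne0$.
\end{proof}

Thus the matrix elements of $X(v)$ are polynomials in finitely many values and derivatives of the $v_s$. We may substitute for $v_s$ any function of $t$ which is regular at the zeros of $\pi$. We always include $1$ among these zeros.

Let $\varpi$ be the highest weight of $M$. Put $\mu_s=\sigma_{i_s}\cdots\sigma_{i_1}\varpi$ and $n_s=\langle\mu_{s-1},\alpha_{i_s}^\vee\rangle$.

\begin{lem}\label{mono}
$D(v)=\langle m^*,X(v)m\rangle$ is a nonzero multiple of a monomial $\prod_s\prod_{b=1}^{n_s}v_s(c_{s,b})$.
\end{lem}

\begin{proof}
Let $M^0=\C m$, and let $M^s$ be generated from $M^{s-1}$ by the modes of $x^-_{i_s}$. By \eqref{Kxm} and \eqref{xx}, $M^s$ is stable under all $x_j^+$ and $K_j^\pm$. So its set of weights is invariant under $\sigma_{i_s}$. A weight $\mu$ of $M^s$ with $\langle\mu,\alpha_{i_s}^\vee\rangle\ge0$ lies on the segment from $\mu'$ to $\sigma_{i_s}\mu'$ for some weight $\mu'$ of $M^{s-1}$. By induction, the weights of $M^s$ lie in the convex hull of the $y\varpi$ with $y\le\sigma_{i_s}\cdots\sigma_{i_1}$ in the Bruhat order. Hence they are all $\ge\mu_s$.

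The same argument for the right action on $m^*$ shows that $m^*X_{i_N}(v_N)\cdots X_{i_{s+1}}(v_{s+1})$ is supported on weights $\le\mu_s$. So the only contribution to $D$ passes through $\mu_0,\mu_1,\dots,\mu_N$. Now apply Lemma \ref{jet}(ii).
\end{proof}

We define
\begin{equation}\label{Y}
Y_i(v)=\frac{\langle m^*,X(v)m'\rangle}{\langle m^*,X(v)m\rangle}\ \text{ in }M_i,\qquad
\widetilde Y_i(v)=\frac{\langle m'^*,X(v)m\rangle}{\langle m^*,X(v)m\rangle}\ \text{ in }\widetilde M_i.
\end{equation}
By Lemma \ref{mono}, both denominators are monomials. Put
\[
\zeta_{sl}(x)=\begin{cases}g_{i_si_l}(x)&(s<l),\\ \omega_{i_si_s}(x)^{-1}&(s=l),\\ 1&(s>l),\end{cases}
\qquad\text{so that}\quad \zeta_{sl}(x)=g_{i_si_l}(x)\,\zeta_{ls}(1/x).
\]
We write $v\zeta_l$ for the tuple $(v_s(t)\zeta_{sl}(t/w))_s$. For $\phi=(\phi_j)_{j\in I}$ we write $v\phi$ for $(v_s\phi_{i_s})_s$.

\begin{prop}\label{key}
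For invertible $\phi_j$ we have
\begin{equation}\label{hom}
Y_i(v\phi)=\phi_i(1)^{-1}Y_i(v),\qquad \widetilde Y_i(v\phi)=\phi_i(1)^{-1}\widetilde Y_i(v).
\end{equation}
Moreover
\begin{align}
\sum_{l:\,i_l=j}v_l(w)\Disc\bigl\{g_{ij}(1/w)Y_i(v\zeta_l)\bigr\}&=-\ep_i\delta_{ij}\delta(w),\label{id1}\\
\sum_{l:\,i_l=j}v_l(w)\Disc\widetilde Y_i(v\zeta_l)&=\ep_i\delta_{ij}\delta(w).\label{id2}
\end{align}
\end{prop}

\begin{proof}
The commutator $[H_{j,n},X(v)]$ is the derivative of $X(v\phi)$ at $\phi=1$ in the direction $t^n$ of $\phi_j$. The vectors in \eqref{Y} are eigenvectors of $H_{j,n}$. By \eqref{top} and \eqref{bot}, the logarithmic derivative of $Y_i$ or $\widetilde Y_i$ in this direction is $-\delta_{ij}$. Since $R^\times$ is connected, \eqref{hom} follows.

By \eqref{Kxm} we have
\begin{equation}\label{KX}
K_j^\pm(w)X_i(v)=X_i\bigl(v(t)g_{ij}(t/w)\bigr)K_j^\pm(w).
\end{equation}
Apply \eqref{comm} and \eqref{der} to each factor of $X(v)$, and move $K_j^\pm(w)$ to the right by \eqref{KX}. The result is
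\begin{equation}\label{master}
\ep_j[x_j^+(w),X(v)]=\sum_{l:\,i_l=j}v_l(w)\bigl(X(v\zeta_l)K_j^+(w)-X(v\zeta_l)K_j^-(w)\bigr),
\end{equation}
where the two terms are expanded at $w=\infty$ and at $w=0$ respectively.

Take the matrix element between $m^*$ and $m$. The left side vanishes. Since $D$ is a monomial, $\rho_l(w)=\Psi_{i_l}(w)D(v\zeta_l)/D(v)$ does not depend on $v$. Taking the $v_l$ to be arbitrary nonzero constants, we get $\Disc\rho_l=0$ for every $l$. The function $\rho_l$ is finite at $0$ and $\infty$, so it is constant. Its value at $w=0$ is $q^{-(\mu_{l-1},\alpha_{i_l})}q_{i_l}^{n_l}=1$. Hence
\begin{equation}\label{Dz}
\Psi_{i_l}(w)D(v\zeta_l)=D(v).
\end{equation}

Next take the matrix element of \eqref{master} between $m^*$ and $m'$ in $M_i$. By \eqref{top} the left side is $-\ep_i\delta_{ij}\delta(w)D(v)$. By \eqref{top} and \eqref{Dz} the right side is $D(v)$ times the left side of \eqref{id1}. In the same way, the matrix element between $m'^*$ and $m$ in $\widetilde M_i$ gives \eqref{id2}.
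\end{proof}

Formulae \eqref{hom}--\eqref{id2} are polynomial identities between values and derivatives of the $v_s$ at finitely many points. They therefore remain valid for operators inside a normally ordered product.

\subsection{Bosonization of $U_{q,p}(\gh)$}

Put $\bar s=2N+1-s$ and extend the word by $i_{\bar s}=i_s$. The \emph{blocks} $1\le s\le N$ and $N<s\le2N$ are both reduced words for $w_0$. Consider symbols $K_i^\pm$ of colour $i$ and $V_s$ of colour $i_s$, arranged in the order
\[
K^+\prec V_1\prec\dots\prec V_{2N}\prec K^-.
\]
For symbols $A,B$ of colours $i,j$ put
\begin{equation}\label{table}
\zeta_{AB}(x)=\begin{cases}
g_{ij}(x)/g_{ij}(C^{-2}x)&\text{if }A=K_i^+,\ B=K_j^-,\\
g_{ij}(x)&\text{for the other pairs with }A\prec B,\\
\omega_{ii}(x)^{-1}&\text{if }A=B=V_s,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Write $\zeta_{AB}(x)=\zeta_{AB}(\infty)\exp\sum_{n>0}\gamma_{AB}(n)x^{-n}/n$.

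The oscillators act on the Fock space
\[
\cB=\C\bigl[a_{B,n}\ \big|\ B\in\{V_s,K_i^-\},\ n>0\bigr],\qquad\deg a_{B,n}=n.
\]
There are $2N+|I|=\dim\g$ bosons. The zero modes form the quantum torus $\T$. It has a basis $\st^\mu$, with $\mu$ in the lattice spanned by the symbols, and the product
$\st^\mu\st^{\mu'}=\prod_{A,B}\zeta_{AB}(\infty)^{\mu_A\mu'_B}\,\st^{\mu+\mu'}$.
With $a_{K_i^+,n}=0$, define
\[
A(z)=\st^A\exp\Bigl(\sum_{n>0}a_{A,n}\frac{z^n}{n}\Bigr)\exp\Bigl(\sum_{n>0}\sum_B\gamma_{AB}(n)z^{-n}\frac{\partial}{\partial a_{B,n}}\Bigr).
\]
The coefficients in the two exponents are called the creation and annihilation modes of $A$. In a normally ordered product the derivatives stand on the right, and $\st^\mu\st^{\mu'}$ is replaced by $\st^{\mu+\mu'}$. Then
\[
A(z)B(w)=\zeta_{AB}(z/w)\,\no{A(z)B(w)}.
\]
A \emph{local field} is a normally ordered polynomial in finitely many $A(cz)^{\pm1}$ and $(z\partial_z)^nA(cz)$, with $c\in\C^\times$. Put
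\begin{align*}
e_i^{(1)}(z)&=\sum_{s\le N,\ i_s=i}V_s(z),& f_i^{(1)}(z)&=\no{K_i^+(z)\,Y_i\bigl(V_1(zt),\dots,V_N(zt)\bigr)},\\
e_i^{(2)}(z)&=\sum_{s>N,\ i_s=i}V_s(z),& f_i^{(2)}(z)&=\no{\widetilde Y_i\bigl(V_{N+1}(zt),\dots,V_{2N}(zt)\bigr)\,K_i^-(z)}.
\end{align*}
Here $t$ is the variable on which $Y_i$ and $\widetilde Y_i$ act, and each function is formed with the word of its own block. All these are local fields.

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra and $k\in\C$. Let $\cL$ be a $\T$-module on which the central elements $\st^{K_i^+}\st^{K_i^-}$ act as $1$. Then $K_i^\pm(z)$ and
\[
x_i^+(z)=\frac{e_i^{(1)}(z)+e_i^{(2)}(z)}{q_i-q_i^{-1}},\qquad
x_i^-(z)=-\frac{f_i^{(1)}(q^kz)+f_i^{(2)}(q^{-k}z)}{q_i-q_i^{-1}}
\]
define an action of $U_q(\gh)$ of level $k$ on $\cL\otimes\cB$. Hence \eqref{ell} is a free field realization of $U_{q,p}(\gh)$ at level $k$ by $\dim\g$ bosons.
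\end{thm}

\begin{rem}
For $sl_2$ we have $Y=\widetilde Y=1/v(1)$. So $x^+(z)$ is proportional to $V_1(z)+V_2(z)$, and $x^-(z)$ to $\no{K^+V_1^{-1}}(q^kz)+\no{V_2^{-1}K^-}(q^{-k}z)$. As in \cite{Ma,K}, there are three bosons and two terms in each current.
\end{rem}

\begin{rem}
For $sp_4$, with $\alpha_1$ short and the word $(1,2,1,2)$, we find $Y_1=1/v_1(1)$ and
\[
Y_2=\frac1{v_2(1)}\Bigl\{1+(q^{1/2}+q^{-1/2})\frac{v_1(q)}{v_3(q)}+\frac{v_1(1)v_1(q)}{v_3(1)v_3(q)}\Bigl(1+\frac{v_2(q)}{v_4(q)}\Bigr)\Bigr\}.
\]
The functions $\widetilde Y_i$ of the second block are obtained by replacing $v_s(c)$ with $v_{9-s}(c^{-1})$.
\end{rem}

\begin{rem}
Suppose that the joint generalized eigenspaces of the $H_{j,n}$ in the fundamental modules are one dimensional, as in types $A,B,C$ \cite{He}. The proof of Lemma \ref{jet}(ii) then shows that no derivatives occur, so the currents are sums of pure exponentials.
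\end{rem}

\subsection{Proof of Theorem \ref{main}}

It suffices to check \eqref{KK}--\eqref{serre} on $\cF=\T\otimes\cB$. Relations \eqref{KK} and \eqref{Kxp} are read off from \eqref{table}.

\begin{lem}\label{ef}
The field $f_i^{(\nu)}$ commutes with the creation, annihilation and zero modes of the $V_s$ in the other block. The fields $f_i^{(1)}(Cz)$ and $f_i^{(2)}(C^{-1}z)$ both satisfy \eqref{Kxm} in place of $x_i^-(z)$. Moreover
\begin{equation}\label{efc}
[e_j^{(1)}(w),f_i^{(1)}(z)]=-\ep_i\delta_{ij}\delta(z/w)K_i^+(z),\quad
[e_j^{(2)}(w),f_i^{(2)}(z)]=\ep_i\delta_{ij}\delta(z/w)K_i^-(z).
\end{equation}
\end{lem}

\begin{proof}
The contraction of a $V_s$ with a symbol outside its block depends only on the colours. So by \eqref{hom}, $Y_i$ and $\widetilde Y_i$ contract with such a symbol in the same way as $V_s(z)^{-1}$, for any $V_s$ of colour $i$ in the block. The first two statements now follow from \eqref{table}.

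Let $l\le N$ and $i_l=j$. By Wick's theorem, $f_i^{(1)}(z)V_l(w)$ is obtained from the normally ordered product by replacing $Y_i(V_s(zt))$ with
\[
g_{ij}(z/w)\,Y_i\bigl(V_s(zt)\zeta_{sl}(zt/w)\bigr),
\]
expanded at $w=0$. In the opposite order we get $Y_i(V_s(zt)\zeta_{ls}(w/zt))$, expanded at $w=\infty$. By \eqref{hom} these are the same rational function. So the first commutator is given by \eqref{id1}. In the second block both orders give $\widetilde Y_i(V_s(zt)\zeta_{sl}(zt/w))$, and we use \eqref{id2}.
\end{proof}

This proves \eqref{Kxm} and \eqref{xx}. Next, $(z-q_{i_s}^2w)V_s(z)V_s(w)$ is antisymmetric. By (S2), a single $V_s$, with the currents of the other colours set to zero, satisfies the ideal $\cJ$ for $q^{-1}$. Apply Lemma \ref{sum} for $q^{-1}$ repeatedly, with $y'=V_s$ and $y''$ built from $V_1,\dots,V_{s-1}$. By (S1) we obtain \eqref{quad} and \eqref{serre} for $x^+$.

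It remains to treat $x^-$. Fix a block $\nu$ and relabel its positions as $1,\dots,N$. Grade $\cF$ by the exponents $(n_1,\dots,n_N)$ of $\st^{V_1},\dots,\st^{V_N}$. Order $\Z^N$ lexicographically, comparing $n_N$ first. The \emph{leading component} of an operator is its homogeneous component of largest degree. Put $\cF^{(\nu)}=\T\otimes\C[a_{V_s,n}\mid V_s\text{ in the block}]$.

\begin{lem}\label{fused}
There are local fields $\Delta_1(z),\dots,\Delta_N(z)$ in the $V_s$ of the block with the following properties.
\begin{itemize}
\item[\rm(i)] An operator which commutes with all $e_j^{(\nu)}(w)$ commutes with all $\Delta_s(z)$.
\item[\rm(ii)] The leading component of $\Delta_s(z)$ is a nonzero multiple of a vertex operator of the form $\Lambda_s(z)=\no{V_s(cz)\prod_{l>s}\prod_bV_l(c_{l,b}z)}$.
\item[\rm(iii)] The coefficients of the $\Lambda_s(z)$ generate $\cF^{(\nu)}$ from $\T\otimes1$.
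\end{itemize}
\end{lem}

\begin{proof}
Let $u_s^*$ be dual to the vector of extremal weight $\sigma_{i_N}\cdots\sigma_{i_s}\varpi_{i_s}$ in $M_{i_s}$. Put $\Delta_s(v)=\langle u_s^*,X(v)m\rangle$ and $\Delta_s(z)=\no{\Delta_s(V(zt))}$.

By \eqref{table}, after clearing the denominators $t_a-t_b$,
\[
\prod_{a<b}\omega_{j_aj_b}(t_a/t_b)\;e_{j_1}^{(\nu)}(zt_1)\cdots e_{j_m}^{(\nu)}(zt_m)
=\sum\ \prod_{s_a>s_b}\omega_{j_aj_b}(t_a/t_b)\;\no{V_{s_1}(zt_1)\cdots V_{s_m}(zt_m)},
\]
where the sum is over all $s_a$ with $i_{s_a}=j_a$. The right side is the image under $\Upsilon$ of a weight component of $\no{X(V(zt))}$. Each coefficient in $z$ of this component is a map $\cF\to\cF\otimes\cS$. An operator as in (i) thus commutes with these maps. Applying the functional $\langle u_s^*,\,\cdot\,m\rangle$ on $\cS$ proves (i).

The largest $n_N$ that occurs in $\Delta_s(v)$ is the one which joins the extremal weight of $u_s^*$ to its reflection by $\sigma_{i_N}$. Continue with $n_{N-1},\dots,n_s$. We reach the highest weight with $n_s=1$, and then $n_l=0$ for $l<s$. So (ii) follows from Lemma \ref{jet}(ii).

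On $\T\otimes1$, a product of fields $\Lambda_s(z_a)$ acts as the product of their zero modes and creation parts, times an invertible scalar series. By (ii), the creation modes of the $\Lambda_s$ span the same space as the $a_{V_s,n}$. This gives (iii).
\end{proof}

\begin{prop}\label{fJ}
Each family $f_i^{(\nu)}(z)$ satisfies $\cJ$.
\end{prop}

\begin{proof}
Write $f=f^{(\nu)}$. We show that $T(f)=0$ for all $T\in\cJ$ of weight $\beta$, by induction on the height $m$ of $\beta$. By Lemma \ref{ef}, $[e_j^{(\nu)}(w),T(f)]$ is a multiple of $(\partial^\pm_{j,w}T)(f)K_j^\pm(w)$, with $+$ for $\nu=1$ and $-$ for $\nu=2$. This vanishes by \eqref{der} and the induction hypothesis. So $T(f)$ commutes with the $\Delta_s(z)$.

Suppose first that the mode indices in each term of $T$ have a positive sum. Then $T(f)$ lowers the degree and kills $\T\otimes1$. If it does not kill $\cF^{(\nu)}$, let $T_0$ be its largest homogeneous component which is nonzero on $\cF^{(\nu)}$. Then $T_0$ kills $\T\otimes1$, and $T_0\Lambda_s(z)=\Lambda_s(z)T_0$ on $\cF^{(\nu)}$. This contradicts Lemma \ref{fused}(iii). Hence $T(f)$ kills $\cF^{(\nu)}$.

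Next we claim that for each $n>0$ some combination $h_n$ of the $a_{V_s,n}$ in the block satisfies $[f_i(z),h_n]=-z^{-n}f_i(z)$ for all $i$. For $\nu=2$, the matrix $\gamma_{V_sV_l}(n)$ is triangular with diagonal entries $q_{i_s}^{2n}-1$. So we can solve $[V_s(z),h_n]=z^{-n}V_s(z)$ for all $s$ in the block, and the claim follows from \eqref{hom}. For $\nu=1$, \eqref{hom} gives $f_i(z)=\no{Y_i(V_s(zt)/K^+_{i_s}(zt))}$. The contraction of $V_s/K^+_{i_s}$ with $V_l$ is $\zeta_{ls}(1/x)$. It gives a triangular matrix with diagonal entries $q_{i_s}^{-2n}-1$, and the same argument applies.

Commuting $T(f)$ with $h_n$ multiplies the Laurent polynomials in $T$ by $-\sum_at_a^{-n}$, and $h_n$ preserves $\cF^{(\nu)}$. So the set of $T\in\cJ_\beta$ which kill $\cF^{(\nu)}$ is stable under multiplication by these power sums, and hence by $(t_1\cdots t_m)^{-1}$. For every $T\in\cJ_\beta$ this set contains $(t_1\cdots t_m)^LT$ for large $L$. It is therefore all of $\cJ_\beta$.

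Finally, by Lemma \ref{ef}, each remaining creation operator $a_{B,n}$ satisfies $[f_i(z),a_{B,n}]=c_iz^{-n}f_i(z)$ for some constants $c_i$. By (S3) it preserves the common kernel of the $T(f)$, $T\in\cJ_\beta$. So this kernel is $\cF$.
\end{proof}

Now put $y_i'(z)=f_i^{(2)}(C^{-1}z)$ and $y_i''(z)=f_i^{(1)}(Cz)$. The annihilation operators in $y'$ commute with $y''$. By Lemma \ref{ef}, the only contribution to the exchange of $y_j''(w)$ with $y_i'(z)$ comes from $K_j^+(Cw)$, and it equals $g_{ij}(z/w)$. Lemma \ref{sum} and Proposition \ref{fJ} show that $y'+y''$ satisfies $\cJ$. The constants $-1/\ep_i$ do not affect this, since $\cJ$ is graded by weight. By (S1) we obtain \eqref{quad} and \eqref{serre} for $x^-$. The last statement of the theorem follows from Proposition \ref{dress}.\qed

\section{Wakimoto Modules and Screening Currents}

\subsection{Fock modules}

Write $\sv_s=\st^{V_s}$, and put $\su_s=\sv_s^{-1}\sv_{\bar s}$ for $s\le N$. The $\su_s$ and the $\st^{K_i^\pm}$ all commute. For a weight $\lambda$ of $\g$ put $\lambda_i=(\lambda,\alpha_i)\in\C$. Let $\cL_\lambda$ be the $\T$-module induced from a vector $\ket\lambda$ with
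\[
\su_s\ket\lambda=-\ket\lambda,\qquad \st^{K_i^\pm}\ket\lambda=q^{\pm\lambda_i}\ket\lambda.
\]
It has the basis $\sv^{\mathbf m}\ket\lambda=\sv_1^{m_1}\cdots\sv_N^{m_N}\ket\lambda$, $\mathbf m\in\Z^N$. These vectors have weight $\lambda+\sum m_s\alpha_{i_s}$, and
\begin{equation}\label{eig}
\su_s\,\sv^{\mathbf m}\ket\lambda=-q^{-b_{i_si_s}m_s-2\sum_{l>s}b_{i_si_l}m_l}\,\sv^{\mathbf m}\ket\lambda.
\end{equation}
So the eigenvalues of the $\su_s$ determine $\mathbf m$.

Put $\cF_\lambda=\cL_\lambda\otimes\cB$. The vector $\ket\lambda$ has degree zero and is killed by the $x^+_{i,0}$, so it is a highest weight vector. Define the \emph{$q$-Wakimoto module}
\[
W_\lambda=\{u\in\cF_\lambda\mid u\text{ is killed by all sufficiently long products of the }x^+_{i,0}\}.
\]
The basis above identifies all the $\cF_\lambda$. Under this identification $x^+(z)$ does not depend on $\lambda$ or $k$, so neither does the subspace $W_\lambda$.

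\begin{thm}\label{wak}
For all $\lambda$ and $k$, $W_\lambda$ is a $U_q(\gh)$-submodule of $\cF_\lambda$. Its character is that of the Verma module of highest weight $\lambda$ and level $k$. In particular, every irreducible highest weight module is a subquotient of a Fock module.
\end{thm}

We use two standard facts, valid since $q$ is not a root of unity. The Drinfeld pairing between the two nilpotent halves of $U_q(\g)$ is nondegenerate \cite[Chapter 8]{Ja}. Verma modules over $U_q(\gh)$ have the classical characters and are irreducible for generic highest weight; this follows from the PBW basis and the computation of the pairing in \cite{Be,Da}. Here \emph{generic} means outside a countable union of hypersurfaces.

\begin{proof}
Let $\cK_d$ be the common kernel of the $x^+_{i,0}$ in degree $d$.

\emph{Step 1. For any $c_1,\dots,c_{2N}\in\C^\times$, the common kernel of the operators $\sum_{i_s=i}c_s\sv_s$ $(i\in I)$ on $\cL_\lambda$ has dimension at most one.}

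Let $A_i$ and $B_i$ be the parts of these sums in the two blocks. Then $A_iB_j=q^{b_{ij}}B_jA_i$. Let $u$ lie in the kernel, and let $\theta$ be a noncommutative polynomial which is homogeneous for the weight. Then
\begin{equation}\label{AB}
\theta(A)u=c\,\theta^{\rm op}(B)u,
\end{equation}
where $\theta^{\rm op}$ is $\theta$ with the words reversed, and $c\ne0$ depends only on the weight. The anti-isomorphism $c_s\sv_s\mapsto c_{\bar s}\sv_{\bar s}$ sends $\theta(A)$ to $\theta^{\rm op}(B)$.

The coefficient of $\sv_N^{n_N}\cdots\sv_1^{n_1}$ in $\theta(A)$ is the Drinfeld pairing of $\theta$ with $(x^-_{i_N,0})^{n_N}\cdots(x^-_{i_1,0})^{n_1}$, times a nonzero factor independent of $\theta$. This is the usual formula for Feigin's homomorphism \cite{Ber}. By nondegeneracy we may choose $\theta$ to represent the functional $\langle u_s^*,\,\cdot\,m\rangle$ of Lemma \ref{fused}. Since $X_i^{(n)}(1)=(x^-_{i,0})^n/[n]_{q_i}!$, the leading exponent $\mathbf n^{(s)}$ of $\theta(A)$ is then that of $\Lambda_s$. These exponents form a basis of $\Z^N$.

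Grade $\cL_\lambda$ by $\mathbf m$. The operators $\sv_s$ and $\sv_{\bar s}$ have the same degree. By \eqref{AB}, the leading component of $u$ is an eigenvector of each $\prod_l\su_l^{n_l^{(s)}}$, with an eigenvalue independent of $u$. By \eqref{eig}, the leading exponent of $u$ does not depend on $u$. This proves the claim.

\emph{Step 2. $\dim\cK_d\le\dim\cB_d$.}

We have $\ep_ix^+_{i,0}=\sum_{i_s=i}\sv_s\otimes G_s$, where $G_s$ is the constant term of the oscillator part of $V_s(z)$. The field $V_s$ creates only its own boson, and it annihilates only its own and later ones. Filter $\cB_d$ lexicographically by the degrees in the successive bosons. On the associated graded space, $G_s$ acts on the $s$-th boson alone, as the mode $J_0$ of
\[
\sum_nJ_nz^n=\exp\Bigl(\sum_{n>0}a_n\frac{z^n}n\Bigr)\exp\Bigl(\sum_{n>0}(\tau^n-1)z^{-n}\frac\partial{\partial a_n}\Bigr),\qquad\tau=q_{i_s}^2.
\]
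The vectors $J_{\mu_1}\cdots J_{\mu_m}1$, for partitions $\mu$, form the Hall--Littlewood basis \cite{Ji}. The quadratic relation reads
\[
J_aJ_b=\tau J_bJ_a+\tau J_{a+1}J_{b-1}-J_{b-1}J_{a+1}.
\]
It shows that $J_0$ acts on a basis vector with $m$ parts as $\tau^m$, modulo basis vectors with $m+1$ parts. So $J_0$ is invertible.

On the associated graded space the $G_s$ commute. Hence they can be made simultaneously triangular on $\cB_d$, with nonzero diagonal entries. Thus $\cL_\lambda\otimes\cB_d$ has a filtration with $\dim\cB_d$ quotients of the kind treated in Step 1.

\emph{Step 3.} Choose a graded projection $\mathrm{pr}$ of $W_\lambda$ onto $\bigoplus_d\cK_d$. Let $U^+$ be generated by the $x^+_{i,0}$. The map $u\mapsto(x\mapsto\mathrm{pr}(xu))$, $x\in U^+$, is injective on $W_\lambda$. So in degree $d$, coefficientwise,
\begin{equation}\label{ub}
\ch W_{\lambda,d}\le\ch\cK_d\,\prod_{\alpha>0}(1-e^{-\alpha})^{-1}.
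\end{equation}
Let $(\lambda,k)$ be generic. Then $\ket\lambda$ generates an irreducible Verma module $M$. Each $M_d$ has weights bounded above, so $M\subset W_\lambda$. Moreover $M_d$ is a direct sum of irreducible Verma modules over $U_q(\g)$, and by the character formula there are $\dim\cB_d$ summands. By Step 2 their highest vectors span $\cK_d$. Then \eqref{ub} gives $W_\lambda=M$.

The subspace $W_\lambda$ does not depend on the parameters, and the modes of the currents are Laurent polynomials in $C$ and the $q^{\lambda_i}$ on each vector. So $W_\lambda$ is a submodule for all $(\lambda,k)$, with the same character relative to its highest weight.
\end{proof}

\subsection{Screening currents}

Put $\kappa=k+h^\vee$.

\begin{thm}\label{scr}
Suppose that $q^\kappa$ is not a root of unity. For each $i\in I$ there is a current $S_i(w):\cF_\lambda\to\cF_{\lambda-\alpha_i}$, given by \eqref{S} below, which maps $W_\lambda$ to $W_{\lambda-\alpha_i}$. It commutes with all $K_j^\pm(z)$ and $x_j^+(z)$, and
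\begin{equation}\label{tot}
[x_j^-(z),S_i(w)]=\delta_{ij}\bigl(q^{\lambda_i}\delta(q^\kappa z/w)-q^{-\lambda_i}\delta(q^{-\kappa}z/w)\bigr)Z_i(z)
\end{equation}
for a nonzero vertex operator $Z_i(z)$. Hence $w^{-\lambda_i/\kappa}S_i(w)$ commutes with the currents of $U_q(\gh)$ and of $U_{q,p}(\gh)$ up to a total $q^{2\kappa}$-difference.
\end{thm}

We begin with the construction. For $n>0$ let $d^{(\nu)}_{j,n}$ be the combination of annihilation modes of the $V_s$ in block $\nu$ such that $[d^{(\nu)}_{j,n},V_s(w)]=\delta_{j,i_s}w^nV_s(w)$ within that block. It exists and is unique by triangularity. It commutes with the symbols to the left of the block. For a symbol $B$ of colour $i$ to the right of the block,
\begin{equation}\label{d}
[d^{(\nu)}_{j,n},B(w)]=(\delta_{ji}+q^{-nh^\vee}\delta_{j^*i})\,w^nB(w).
\end{equation}
To see this, consider the vertex operator $\no{D(V(zt))}$ for the module $M_j$. By \eqref{Dz}, its contraction with $V_s(w)$ in the block is $\Psi_{i_s}(w/z)^{-1}$. So its annihilation modes are multiples of the $d^{(\nu)}_{j,n}$. By \eqref{KX}, its contraction with $B(w)$ is $\Psi_i^{\rm low}(w/z)/\Psi_i(w/z)$. Now \eqref{low} gives \eqref{d}.

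\begin{lem}\label{nondeg}
The matrix $\gamma_{AB}(n)$, with rows $V_s,K_i^+$ and columns $V_s,K_i^-$, is invertible if $q^{2n\kappa}\ne1$.
\end{lem}

\begin{proof}
Take a vanishing combination of the rows. Its $K^+$ part has the same entry $x_i$ in all columns $V_s$ of colour $i$, and the entry $(1-C^{2n})x_i$ in column $K_i^-$. Put $(\tau x)_i=q^{-nh^\vee}x_{i^*}$. The columns of the first block force the part from that block to be $-\sum x_jd^{(1)}_{j,n}$. By \eqref{d}, the part from the second block is then $\sum(\tau x)_jd^{(2)}_{j,n}$. The columns $K^-$ now give
\[
0=(1-C^{2n})x-(1+\tau)x+(1+\tau)\tau x=(q^{-2nh^\vee}-q^{2nk})x.
\]
So $x=0$, and the combination is trivial.
\end{proof}

Insert new symbols $\Xi_j$ of colour $j$ between $V_N$ and $V_{N+1}$, and extend \eqref{table} and $\T$ accordingly. By Lemma \ref{nondeg}, there is a vertex operator $\Xi_j(w)$ in the same bosons which has these contractions with all $V_s$ and $K_i^\pm$. Formula \eqref{d} holds for $B=\Xi_i$ as well.

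We let the zero mode of $\Xi_j$ act from $\cL_\lambda$ to $\cL_{\lambda-\alpha_{j^*}}$ by
\[
\st^{\Xi_j}\ket\lambda=\sv^{\mathbf m}\ket{\lambda-\alpha_{j^*}},\qquad m_s=\langle\sigma_{i_{s+1}}\cdots\sigma_{i_N}\alpha_j,\alpha_{i_s}^\vee\rangle.
\]
This is consistent with the relations in $\T$. Indeed, by \eqref{eig}, $\su_s$ acts on this vector by $-q^{-2b_{i_sj}}$. Its weight is $\lambda+\alpha_j$, because $\sum m_s\alpha_{i_s}=\alpha_j-w_0\alpha_j$. Define $S_i=S_i'+S_i''$ by
\begin{equation}\label{S}
\begin{aligned}
S_i'(w)&=\no{\widetilde Y_{i^*}\bigl(V_1(wt),\dots,V_N(wt)\bigr)\,\Xi_{i^*}(w)},\\
S_i''(w)&=\no{\Xi_{i^*}(w)\,Y_{i^*}\bigl(V_{N+1}(wt),\dots,V_{2N}(wt)\bigr)}.
\end{aligned}
\end{equation}
In the next lemma, local fields may contain $\Xi_j$.

\begin{lem}\label{rigid}
A local field $Z(z)$ which commutes with all $e_j^{(\nu)}(w)$ commutes with the creation, annihilation and zero modes of each $V_s$ in block $\nu$.
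\end{lem}

\begin{proof}
By Lemma \ref{fused}, the leading component $Z_0$ commutes with $\Lambda_s(u)=\Lambda^-(u)\Lambda^+(u)$. Here $\Lambda^+$ is the annihilation part, and $\Lambda^-$ contains the creation part and the zero mode. Thus
\[
\Lambda^-(\Phi_\infty-\Phi_0)\Lambda^+=0,\qquad \Phi_\infty=\Lambda^+Z_0(\Lambda^+)^{-1},\quad\Phi_0=(\Lambda^-)^{-1}Z_0\Lambda^-.
\]
The series $\Phi_\infty$ and $\Phi_0$ are expansions, at $u=\infty$ and $u=0$, of rational functions of $u/z$ with values in local fields. These functions are regular at the respective points.

The factors $\Lambda^\pm$ can be cancelled around a polynomial in $u$, since each is invertible as a one sided series. Clearing denominators therefore shows that the two rational functions coincide. Suppose that they have a pole at $u=cz$ with top coefficient $Z_1(z)$. Multiplying by a suitable polynomial isolates this pole and gives $\Lambda^-(cz)Z_1(z)\Lambda^+(cz)=0$. Then $Z_1=0$, a contradiction.

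Hence $\Phi_\infty=\Phi_0=Z_0$, and $Z_0$ commutes with $\Lambda^\pm(u)$. By the triangular form of the $\Lambda_s$, it commutes with all modes of the $V_s$. Now repeat the argument for $Z-Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scr}]
The symbols $\Xi$ stand to the right of the first block and to the left of the second. So the proof of Lemma \ref{ef} gives
\begin{equation}\label{eS}
[e_j^{(1)}(z),S_i'(w)]=\ep_j\delta_{j,i^*}\delta(z/w)\Xi_{i^*}(w)=-[e_j^{(2)}(z),S_i''(w)].
\end{equation}
It also shows that the following commutators vanish:
\[
[e^{(2)},S'],\quad [e^{(1)},S''],\quad [K^\pm,S],\quad [f^{(\nu)},\Xi],\quad [f^{(1)},S''],\quad [f^{(2)},S'].
\]
Hence $S_i$ commutes with $K^\pm$ and $x^+$, and it maps $W_\lambda$ to $W_{\lambda-\alpha_i}$.

Put $\Gamma^{(\nu)}=[f_j^{(\nu)}(z),S_i(w)]$. By \eqref{hom}, $f_j^{(\nu)}$ is a function of ratios $V_s/K^\pm_{i_s}$. Such a ratio has the same rational contraction with $V_l$ or $\Xi$ in either order. So $\Gamma^{(\nu)}$ is a finite sum of local fields times derivatives of delta functions $\delta(cz/w)$. By the Jacobi identity, \eqref{efc} and \eqref{eS}, it commutes with $e^{(1)}$ and $e^{(2)}$. By Lemma \ref{rigid}, it commutes with all modes of all $V_s$.

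Commute $\Gamma^{(1)}$ with $d^{(1)}_{j,1}$, and $\Gamma^{(2)}$ with $d^{(2)}_{j^*,1}$. By \eqref{hom} and \eqref{d} we obtain
\[
(z-\delta_{ij}q^{-h^\vee}w)\Gamma^{(1)}=0,\qquad(q^{-h^\vee}z-\delta_{ij}w)\Gamma^{(2)}=0.
\]
Therefore
\[
\Gamma^{(1)}=\delta_{ij}\delta(q^{h^\vee}z/w)Z^{(1)}(z),\qquad\Gamma^{(2)}=\delta_{ij}\delta(q^{-h^\vee}z/w)Z^{(2)}(z).
\]
The fields $Z^{(1)}(Cz)$ and $Z^{(2)}(C^{-1}z)$ commute with the modes of the $V_s$, and both satisfy \eqref{Kxm} in place of $x_i^-(z)$. By Lemma \ref{nondeg}, the modes of $V_s$ and $K^\pm$ span the whole Heisenberg algebra. So both fields are the same exponential of oscillators, multiplied by zero modes $\mathsf z^{(1)}$ and $\mathsf z^{(2)}$. These zero modes commute with all $\sv_s$. By \eqref{eig}, they are determined by formulae $\mathsf z^{(\nu)}\ket\lambda=c^{(\nu)}\ket{\lambda-\alpha_i}$.

We compare the two constants in degree zero. There the common kernel of the $x^+_{j,0}$ is spanned by the highest vector, by Step 1 in the proof of Theorem \ref{wak}. The vectors
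\[
S_{i,0}\ket\lambda,\qquad\bigl(q^{-\lambda_i}f^{(1)}_{i,0}+q^{\lambda_i}f^{(2)}_{i,0}\bigr)\ket\lambda
\]
lie in this kernel, the second by \eqref{efc}. Neither has the weight of the highest vector, so both vanish. It follows that $c^{(\nu)}\ket{\lambda-\alpha_i}=-S_{i,0}f^{(\nu)}_{i,0}\ket\lambda$, and that $q^{-\lambda_i}c^{(1)}+q^{\lambda_i}c^{(2)}=0$. This proves \eqref{tot}.

The same formula shows that $q^{-\lambda_i}c^{(1)}$ does not depend on $(\lambda,k)$. Suppose that it is zero, and take generic parameters. The coefficients of $S_i(w)\ket\lambda$ are then singular vectors of weight $\lambda$ in the irreducible module $W_{\lambda-\alpha_i}$, so they vanish. By \eqref{hom}, the operator $\sum_{s\le N}\partial/\partial a_{V_s,1}$ multiplies $S_i'(w)\ket\lambda$ and $S_i''(w)\ket\lambda$ by different multiples of $w$. Hence $S_i'(w)\ket\lambda=0$.

On the other hand, in degree zero $S'_{i,0}$ is $\st^{\Xi_{i^*}}$ multiplied by a Laurent polynomial in $\sv_1,\dots,\sv_N$. This polynomial is nonzero by \eqref{eS}, and $\cL_{\lambda-\alpha_i}$ is free over the domain generated by $\sv_1^{\pm1},\dots,\sv_N^{\pm1}$. This is a contradiction, so $Z_i\ne0$.

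Finally, put $\Phi(w)=w^{-\lambda_i/\kappa}\delta(z/w)Z_i(z)$. Then \eqref{tot} reads
\[
[x_j^-(z),w^{-\lambda_i/\kappa}S_i(w)]=\delta_{ij}\bigl(\Phi(q^{-\kappa}w)-\Phi(q^\kappa w)\bigr).
\]
Since $S_i$ commutes with the factors $u_j^\pm$ in \eqref{ell}, the statement for $U_{q,p}(\gh)$ follows.
\end{proof}

\section{Discussion}

We have obtained the free field realization, the Wakimoto modules and the screening currents for $U_q(\gh)$ and $U_{q,p}(\gh)$ in every untwisted type. The level enters the construction only through the first line of \eqref{table} and the shifts $q^{\pm k}$ in $x^-$. The critical level appears only in Lemma \ref{nondeg}.

Several questions are not settled here. We have not treated twisted affine algebras. We expect that the limit $q\to1$ is the Feigin--Frenkel realization written in Lusztig coordinates, and that in type $A$ the modules $W_\lambda$ agree with those of \cite{AOS}, but we have proved neither statement. We have not constructed the type I and type II vertex operators. The two cohomological conjectures in \cite[Section 5]{K} are also not addressed. Theorems \ref{wak} and \ref{scr} provide the modules and screening currents from which the corresponding complexes should be built for general $\g$.

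\end{document}
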